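\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{A short proof of convergence for one dimensional $Q$-curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Ni and Zhu on the global
existence and exponential convergence of the $1$-$Q$ and $4$-$Q$
flows on the circle. Both follow from one gradient inequality,
which is proved with a single test function. The orthogonal
condition imposed in the $1$-$Q$ case turns out to be unnecessary.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{NZ1,NZ2,NZ3} Ni and Zhu introduced and studied conformal
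curvature flows on the circle. This paper concerns their fourth
order flows.

Let $g_s=d\theta\otimes d\theta$, and let $g=v^{-\frac43}g_s$ be a
smooth metric on $S^1$, with arc length element
$d\sigma=v^{-\frac23}d\theta$. For $\alpha>0$, its
{\it $\alpha$-$Q$ curvature} is
$$
Q=v^{\frac53}\Big(\frac{\alpha^2}9v_{\theta\theta\theta\theta}
+\frac{10\alpha}9v_{\theta\theta}+v\Big).
$$
With $\overline Q=\int Q\,d\sigma/\int d\sigma$, the normalized
{\it $\alpha$-$Q$ flow} is
\begin{equation}\label{flow}
\partial_tg=(Q-\overline Q)g,\qquad \int_{S^1}d\sigma=2\pi
\ \mbox{ at }t=0.
\end{equation}
Other initial lengths reduce to this one by scaling, since
replacing $v$ by $cv$ multiplies $Q$ by $c^{8/3}$.

Ni and Zhu \cite{NZ3} proved that (\ref{flow}) converges
exponentially for $\alpha=4$, and also for $\alpha=1$ if the
initial metric satisfies the orthogonal condition
\begin{equation}\label{on}
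\int_0^{2\pi}v^{-\frac53}\cos^3(\theta+\beta)\,d\theta=0
\quad\mbox{ for all }\beta.
\end{equation}
Their method is related to that used for $Q$-curvature flows in
higher dimensions by Brendle \cite{BR} and by Malchiodi and Struwe
\cite{MS}. They first prove global existence, and then uniform
convergence of $Q$ by integral estimates on its evolution
equation. The limit is identified by classifying the solutions of
a fourth order ODE. The rate comes from Kazdan-Warner identities
and a spectral analysis near the limit.

We shall prove the three theorems of \cite{NZ3} without these
steps, and without assuming (\ref{on}).

\begin{theorem}\label{theorem1}
Let $\alpha=4$. For every smooth initial metric of length $2\pi$,
the flow (\ref{flow}) has a unique smooth solution $g(t)$,
$t\in[0,\infty)$. It converges exponentially in every $C^k$ norm
to a smooth metric whose $4$-$Q$ curvature is $1$.
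\end{theorem}

The limits are described by the extremals of a sharp inequality.

\begin{theorem}\label{theorem2}
Every positive $v\in H^2(S^1)$ satisfies
\begin{equation}\label{sharp}
\int_0^{2\pi}(v_{\theta\theta}^2-10v_\theta^2+9v^2)\,d\theta
\left(\int_0^{2\pi}v^{-\frac23}d\theta\right)^3\ge144\pi^4.
\end{equation}
Equality holds exactly for the functions
\begin{equation}\label{form}
v=c\left(\lambda^2\cos^2(\theta-\beta)
+\lambda^{-2}\sin^2(\theta-\beta)\right)^{\frac32},
\qquad c,\lambda>0,\quad\beta\in[0,2\pi),
\end{equation}
and for these $v^{-\frac43}g_s$ has constant $1$-$Q$ curvature
$c^{8/3}$.
\end{theorem}

The functions (\ref{form}) are $\pi$-periodic and so satisfy
(\ref{on}). They are therefore also the extremals of the
constrained problem treated in \cite{NZ3}.

\begin{theorem}\label{theorem3}
Let $\alpha=1$. For every smooth initial metric of length $2\pi$,
the flow (\ref{flow}) has a unique smooth solution $g(t)$,
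$t\in[0,\infty)$. It converges exponentially in every $C^k$ norm
to $v_\infty^{-4/3}g_s$, where $v_\infty$ has the form
(\ref{form}) with $c=1$. In particular the limit has $1$-$Q$
curvature $1$.
\end{theorem}

The main point is the gradient inequality
\begin{equation}\label{key}
\overline Q-1\le C\int_{S^1}(Q-\overline Q)^2d\sigma
\end{equation}
for metrics of length $2\pi$, in which $C$ depends only on an
upper bound for $\overline Q$. Since no closeness to a steady
state is required, it gives exponential decay of $\overline Q-1$
from time zero, before global existence is known. The trajectory
then has finite length, and this excludes concentration in finite
and infinite time at once.

We have not seen (\ref{key}) in the literature, but the other
ingredients have precedents. The center of mass normalization is
due, in this setting, to Hang \cite{Ha} and to Ni and Zhu
\cite{NZ1}. The bounds it yields in Lemma \ref{bounds} are those
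of \cite[Propositions 2 and 3]{NZ3}. Gong, Yang and Zhang
\cite{GYZ} combined this normalization with H\"older's inequality
to give a short proof, with a stability estimate, of a family of
reverse Sobolev inequalities which includes the analogue of
(\ref{sharp}) for $\alpha=4$; see also \cite{FKT,K}. Our proof of
Theorem \ref{theorem2} is their argument adapted to $\alpha=1$.
The use of gradient inequalities goes back to {\L}ojasiewicz,
Polyak \cite{Po} and Simon \cite{Si}, and Brendle \cite{BR2} used
one to exclude concentration along the Yamabe flow. The higher
order estimates are of the usual kind, as in \cite{BR,NZ3}. We
quote only short time existence for quasilinear parabolic
equations and standard Sobolev and interpolation inequalities.

Section 2 contains the basic properties of the problem. In Section
3 we prove Theorem \ref{theorem2} and the inequality (\ref{key}).
Theorem \ref{theorem3} is proved in Section 4, and Theorem
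\ref{theorem1} is deduced from it in Section 5.

We write $\av f=\frac1{2\pi}\int_0^{2\pi}f\,d\theta$ and
$\|f\|=\av{f^2}^{1/2}$. The letters $c$ and $C$ in estimates stand
for positive constants which may change from line to line.

\section{Basic properties}
Until Section 5 we take $\alpha=1$. Put
$P=\frac19(\partial_\theta^4+10\partial_\theta^2+9)$, so that
$Q=Q_v=v^{5/3}Pv$. For $v>0$ define
$$
L(v)=\av{v^{-\frac23}},\qquad
E(v)=\tfrac19\av{v_{\theta\theta}^2-10v_\theta^2+9v^2},\qquad
G(v)=\av{(Q_v-E(v))^2v^{-\frac23}}.
$$
For smooth $v$ we have $E(v)=\av{vPv}=\av{Q_vv^{-2/3}}$. Thus
$\overline Q=E(v)$ when $L(v)=1$.

Let $x=(\cos\theta,\sin\theta)$ and
$x^\perp=(-\sin\theta,\cos\theta)$. We extend $v$ to
${\bf R}^2\setminus\{0\}$ by $v(rx)=r^3v(\theta)$ for $r>0$. Then
$A\in SL(2,{\bf R})$ acts by $v\mapsto v\circ A$. For example,
$1\circ A=|Ax|^3$, and diagonalizing $A^TA$ shows that these are
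exactly the functions (\ref{form}) with $c=1$. The following
invariance is a form of Bol's classical lemma.

\begin{lemma}\label{inv}
$L(v\circ A)=L(v)$ and $E(v\circ A)=E(v)$ for positive
$v\in H^2(S^1)$. If $v$ is smooth, then $G(v\circ A)=G(v)$, and
$Q_{v\circ A}(x)=Q_v(Ax/|Ax|)$.
\end{lemma}
\begin{proof}
By density we may assume $v$ smooth. Its third derivatives are
homogeneous of degree $0$, so the symmetric form $D^4v(y)$
vanishes when one of its arguments is $y$. Hence
$$
D^4v(y)(\xi,\xi,\xi,\xi)=W_v(y)\det(y,\xi)^4
$$
for a function $W_v$ homogeneous of degree $-5$. The chain rule
and $\det A=1$ give $W_{v\circ A}=W_v\circ A$. The coefficient of
$s^4$ in $v(x+sx^\perp)=(1+s^2)^{3/2}v(\theta+\arctan s)$ is
$\frac1{24}v_{\theta\theta\theta\theta}
+(\frac34-\frac13)v_{\theta\theta}+\frac38v$, so $W_v=9Pv$ on
$S^1$. Thus $Q_v$ extends to the function $\frac19v^{5/3}W_v$ of
degree $0$, and $Q_{v\circ A}=Q_v\circ A$.

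Each of $L$, $E$, $G$ is now the average of a function $F$ of
degree $-2$. For such functions $\av{F\circ A}=\av F$, because the
circle map $x\mapsto Ax/|Ax|$ has derivative $|Ax|^{-2}$.
\end{proof}

Call $u$ {\it balanced} if $\av{u\cos2(\theta-\beta)}=0$ for all
$\beta$. We balance a function by minimizing over the group, a
device familiar from convex geometry \cite{Pe}.

\begin{lemma}\label{bal}
For each positive $v\in C^1(S^1)$ there is $A\in SL(2,{\bf R})$
such that $u=v\circ A$ is balanced.
\end{lemma}
\begin{proof}
Since $\av{v\circ A}\ge(\min_{S^1}v)\av{|Ax|^3}\to\infty$ as
$|A|\to\infty$, some $A$ minimizes $\av{v\circ A}$. Let $X$ be the
reflection in the line of angle $\beta$. It has trace zero, and
$Xx=\cos2(\theta-\beta)\,x-\sin2(\theta-\beta)\,x^\perp$. As
$\nabla u=3ux+u_\theta x^\perp$ on $S^1$,
\begin{align*}
0=\frac d{ds}\Big|_{s=0}\av{u\circ e^{sX}}
&=\av{3u\cos2(\theta-\beta)-u_\theta\sin2(\theta-\beta)}\\
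&=5\av{u\cos2(\theta-\beta)}.\qedhere
\end{align*}
\end{proof}

In terms of $v$, the flow (\ref{flow}) reads
\begin{equation}\label{vt}
v_t=-\tfrac34(Q-\overline Q)v.
\end{equation}
Hence $\frac d{dt}L=\frac12\av{(Q-\overline Q)v^{-2/3}}=0$. So
$L=1$ and $\overline Q=E$ along the flow, and
\begin{equation}\label{Et}
\frac{dE}{dt}=2\av{v_tPv}=-\tfrac32\av{(Q-E)Qv^{-\frac23}}
=-\tfrac32G.
\end{equation}

For local existence we use the following standard fact \cite{MM}.
If $a>0$ and $b$ are smooth, then the equation
$w_\tau=-a(w)w_{\theta\theta\theta\theta}
+b(w,w_\theta,w_{\theta\theta})$ on $S^1$ with smooth initial data
has a unique smooth solution for a short time. For positive data
this applies to $w_\tau=-\frac34w^{8/3}Pw$, after the coefficients
are modified away from the range of the data. The substitution
$v=L(w)^{3/2}w$, $dt=L(w)^{-4}d\tau$ turns this equation into
(\ref{vt}). Its inverse is $w=\mu v$, $d\tau=\mu^{-8/3}dt$, with
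$\mu=\exp(-\frac34\int_0^t\overline Q)$. Therefore (\ref{vt}) has
a unique smooth positive solution on a maximal interval $[0,T)$,
$0<T\le\infty$.

\section{Classification of metrics with constant $1$-$Q$ curvature}
\begin{lemma}\label{bounds}
Let $u\in H^2(S^1)$ be positive and balanced, with $L(u)=1$. Then
\begin{equation}\label{mean}
1\le\av u\le\sqrt{E(u)}.
\end{equation}
If $E(u)\le M$, there is $C=C(M)$ such that, on $S^1$,
\begin{equation}\label{stab}
C^{-1}\le u\le C,\qquad|u_\theta|\le C,\qquad
\|u-1\|^2\le C(E(u)-1).
\end{equation}
\end{lemma}
\begin{proof}
The operator $P$ multiplies $e^{ik\theta}$ by
$\frac19(k^2-1)(k^2-9)$, and the Fourier coefficients
$\hat u_{\pm2}$ vanish. So
$$
E(u)=\av u^2+\frac19\sum_{|k|\ge4}(k^2-1)(k^2-9)|\hat u_k|^2,
$$
which gives the second inequality in (\ref{mean}). The first is
Jensen's inequality. Since $u>0$, we have $|\hat u_k|\le\av u$ for
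all $k$. Hence $\|u\|_{H^2}^2\le CE(u)$, which bounds $u$ and
$|u_\theta|$ from above.

Let $m=u(\theta_0)$ be the minimum of $u$. As
$u_\theta(\theta_0)=0$, the $H^2$ bound gives
$u(\theta_0+s)\le m+Cs^{3/2}$ for $0\le s\le1$. Thus
$$
2\pi=\int_0^{2\pi}u^{-\frac23}d\theta
\ge\int_0^1\frac{ds}{m^{2/3}+Cs}=\frac1C\log(1+Cm^{-\frac23}),
$$
and $m$ is bounded below.

Finally, $\phi(s)=s+\frac32s^{-2/3}-\frac52$ satisfies
$\phi(1)=\phi'(1)=0$ and $\phi''\ge c$ on $(0,C]$. Therefore
$c\|u-1\|^2\le\av{\phi(u)}=\av u-1\le E(u)-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem2}]
Inequality (\ref{sharp}) says that $E(v)L(v)^3\ge1$. By scaling
and Lemmas \ref{inv} and \ref{bal}, we may assume that $L(v)=1$
and that $v$ is balanced. Then $E(v)\ge1$ by (\ref{mean}), and by
(\ref{stab}) equality holds only for $v=1$. So the extremals are
exactly the functions $c|Ax|^3$. Their curvature is $c^{8/3}$ by
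Lemma \ref{inv}.
\end{proof}

We come to the gradient inequality (\ref{key}).

\begin{proposition}\label{grad}
For each $M$ there is $K=K(M)>0$ such that every smooth $v>0$ with
$L(v)=1$ and $E(v)\le M$ satisfies
$$
0\le E(v)-1\le K\,G(v).
$$
\end{proposition}
\begin{proof}
By Lemmas \ref{inv} and \ref{bal}, we may replace $v$ by a
balanced function $u$. We test $Q-E$ against $u^{-5/3}(u-1)$. We
have $\av{(Q-E)u^{-2/3}}=0$ and $\av{Qu^{-5/3}}=\av{Pu}=\av u$,
while $\av{u^{-5/3}}\ge L(u)^{5/2}=1$ by Jensen's inequality.
Together with (\ref{mean}), this gives
$$
\av{(Q-E)u^{-\frac53}(u-1)}=E\av{u^{-\frac53}}-\av u
\ge E-\sqrt E\ge\tfrac12(E-1)\ge0.
$$
By the Cauchy-Schwarz inequality and (\ref{stab}), the left side
is at most
$$
G^{\frac12}\,\|u^{-\frac43}(u-1)\|\le C\,G^{\frac12}(E-1)^{\frac12}.
$$
Hence $E-1\le4C^2G$.
\end{proof}

\begin{corollary}
A smooth metric $v^{-\frac43}g_s$ has constant $1$-$Q$ curvature
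if and only if $v$ has the form (\ref{form}).
\end{corollary}
\begin{proof}
Scale so that $L(v)=1$. If $Q$ is constant, then $G(v)=0$, so
$E(v)=1$ and $v$ is an extremal of (\ref{sharp}). The converse is
part of Theorem \ref{theorem2}.
\end{proof}

\section{Global existence and exponential convergence of the
$1$-$Q$ flow}
Let $v$ be the maximal solution of (\ref{vt}) on $[0,T)$, and put
$z=v^{-1/3}$. Then $g=z^4g_s$ and $\|z\|=1$. Constants in this
section may depend on the initial metric, but not on time.

By (\ref{Et}), $E$ is nonincreasing. So Proposition \ref{grad}
applies with $M=E(v(0))$, and
$\frac d{dt}(E-1)\le-\frac3{2K}(E-1)$. With $a=\frac3{4K}$ we get
\begin{equation}\label{decay}
0\le E-1\le Ce^{-2at}\quad\mbox{ on }[0,T).
\end{equation}
Since $z_t=\frac14(Q-E)z$, we have
$\|z_t\|^2=\frac1{16}G=-\frac1{24}\frac{dE}{dt}$. By the
Cauchy-Schwarz inequality and (\ref{decay}), the integral of
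$\|z_t\|$ over $[s,s+1]\cap[0,T)$ is at most $Ce^{-as}$. Summing a
geometric series,
\begin{equation}\label{length}
\int_s^T\|z_t\|\,dt\le Ce^{-as},\qquad0\le s<T.
\end{equation}
Thus, whether $T$ is finite or not, $z$ extends to a continuous
map from the compact interval $[0,T]$ to the unit sphere of $L^2$.

\begin{lemma}\label{c1}
$C^{-1}\le v\le C$ and $|v_\theta|\le C$ on $S^1\times[0,T)$.
\end{lemma}
\begin{proof}
For each $t$, write $v(t)=u(t)\circ B(t)$ with $u(t)$ balanced and
$B(t)\in SL(2,{\bf R})$. No continuity in $t$ is needed. The
functions $u(t)$ satisfy (\ref{stab}) uniformly, so it is enough
to show that $B(t)$, and hence $B(t)^{-1}$, is bounded.

If not, there are $t_j\to t_*\in[0,T]$ with $|B(t_j)|\to\infty$
and $B(t_j)/|B(t_j)|\to B_*\ne0$. The lower bound on $u$ gives
$$
0<z(x,t_j)\le C|B(t_j)x|^{-1},
$$
which tends to $0$ whenever $B_*x\ne0$, that is, outside at most
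two points of $S^1$. But $z(t_j)\to z(t_*)$ in $L^2$ and
$\|z(t_*)\|=1$. This is a contradiction.
\end{proof}

\begin{lemma}\label{hk}
For every $k\ge2$, $\|v^{(k)}\|$ is bounded on $[0,T)$.
\end{lemma}
\begin{proof}
Equation (\ref{vt}) is
$v_t=-\frac1{12}v^{8/3}(v^{(4)}+10v^{(2)}+9v)+\frac34Ev$.
Differentiating $k-2$ times in $\theta$ gives
$$
v_t^{(k-2)}=-\tfrac1{12}v^{\frac83}v^{(k+2)}+r.
$$
Each term of $r$ is a bounded coefficient times a possibly empty
product of derivatives of $v$. The total order of this product is
at most $k+2$, and if it equals $k+2$ there are at least two
factors. So, with $f=v_\theta$, the product is
$\prod_if^{(j_i)}$ with $j_i\ge0$ and $\sum_ij_i\le k$. Since $f$
is bounded, the Landau-Kolmogorov inequality
$\|f^{(j)}\|_\infty\le
C\|f\|_\infty^{1-j/k}\|f^{(k)}\|_\infty^{j/k}$, $0\le j\le k$,
gives
$$
|r|\le C(1+\|v^{(k+1)}\|_\infty)
\le\epsilon\|v^{(k+2)}\|+C_\epsilon
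$$
for any $\epsilon>0$. The last step uses the compactness of
$H^{k+2}\subset C^{k+1}$ and the bound on $v$. Choosing $\epsilon$
small and using the lower bound on $v$, we obtain
$$
\frac12\frac d{dt}\|v^{(k)}\|^2=\av{v^{(k+2)}v_t^{(k-2)}}
\le-c\|v^{(k+2)}\|^2+C\le-c\|v^{(k)}\|^2+C,
$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem3}]
By Lemmas \ref{c1} and \ref{hk}, the functions $v$, $z$ and $v_t$
are bounded in every $C^k(S^1)$. If $T$ were finite, $v(t)$ would
converge smoothly to a positive function as $t\to T$, and local
existence would continue the solution past $T$. So $T=\infty$.

The limit $z(\infty)$ inherits these bounds and is positive. By
(\ref{length}) and interpolation,
$$
\|z(t)-z(\infty)\|_{H^k}^2\le
C\|z(t)-z(\infty)\|\,\|z(t)-z(\infty)\|_{H^{2k}}\le C_ke^{-at}.
$$
Hence $g=z^4g_s$ converges exponentially in every $C^k$. The
function $v_\infty=z(\infty)^{-3}$ has $L=1$, and $E=1$ by
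(\ref{decay}). By Theorem \ref{theorem2} it has the form
(\ref{form}), with $c=1$ because $L=1$.
\end{proof}

\section{Exponential convergence of the $4$-$Q$ flow}
For a positive function $v$ on $S^1$, let
$\tilde v(\theta)=v(2\theta)$. (This substitution appears in
\cite[Section 5]{NZ3} in the study of steady states.) The $1$-$Q$
curvature of $\tilde v^{-4/3}g_s$ at $\theta$ equals the $4$-$Q$
curvature of $v^{-4/3}g_s$ at $2\theta$, and the substitution
preserves averages. So $v$ solves the $4$-$Q$ flow if and only if
$\tilde v$ solves the $1$-$Q$ flow.

By uniqueness and rotation invariance, a solution of the $1$-$Q$
flow with $\pi$-periodic initial data stays $\pi$-periodic, and so
is of the form $\tilde v$. Theorem \ref{theorem3} therefore gives
a unique global solution of the $4$-$Q$ flow. It converges
exponentially in every $C^k$ to
$$
v_\infty=\Big(\lambda^2\cos^2\big(\tfrac\theta2-\beta\big)
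+\lambda^{-2}\sin^2\big(\tfrac\theta2-\beta\big)\Big)^{\frac32}
$$
for some $\lambda$ and $\beta$, and $v_\infty^{-4/3}g_s$ has
$4$-$Q$ curvature $1$. Theorem \ref{theorem1} is proved.

\end{document}
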